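\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\parag}[1]{\par\vspace{2mm}\noindent{\bf #1} }

\begin{document}

\title{Exact Thresholds for Local Properties via Link Graphs and Colored Chords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n,k,\ell)$ be the least number of colors in an edge coloring of $K_n$ where every $k$ vertices span at least $\ell$ colors.
The threshold of an exponent $\alpha$ is the least $\ell$ with $f(n,k,\ell)=\Omega(n^\alpha)$.
Erd\H os and Gy\'arf\'as found the thresholds of $1$ and $2$, and Fish, Pohoata, and Sheffer found that of $1/2$.
We treat sets of exponents of positive measure, both below and above $1$.
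For each such exponent we confine the threshold to two consecutive integers for all large $k$, and determine it exactly for a positive proportion of $k$.
We also show that one step below the quadratic threshold, for even $k$, the exponent is at least $2-6/k-O(1/k^2)$. The previous bound was $2-8/k$.
\end{abstract}

\section{Introduction}

In a problem that goes back to Erd\H os and Shelah \cite{Erdos75}, one colors the edges of $K_n$ so that each set of $k$ vertices spans $\ell$ or more colors, and asks how few colors suffice.
The answer is denoted by $f(n,k,\ell)$.
For instance, $f(n,4,6)=\binom n2$, because any two edges lie in a common set of four vertices.
Throughout, $k$ and $\ell$ are fixed and $n$ tends to infinity.

The case $\ell=2$ is the multicolor Ramsey problem, and lower bounds for larger $\ell$ transfer to questions about distinct distances and difference sets.
See \cite{BEHK,PS} for background.

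For $0<\alpha\le 2$ and $k\ge4$, the \emph{threshold} $T_\alpha(k)$ is the least $\ell$ such that $f(n,k,\ell)=\Omega(n^\alpha)$.
Erd\H os and Gy\'arf\'as \cite{EG} found that $T_1(k)=\binom k2-k+3$ and $T_2(k)=\binom k2-\lfloor k/2\rfloor+2$.
Polynomial growth begins at $\ell=k$, by their work and that of Conlon, Fox, Lee, and Sudakov \cite{CFLS}.
Pohoata and Sheffer \cite{PS} located $T_{1+1/m}(k)$ up to an additive error $O(m)$.
Fish, Pohoata, and Sheffer \cite[Theorem 1.1]{FPS} proved for integers $2\le m\le k/2$ that
\begin{equation}\label{eq:FPS}
T_{1/m}(k)\le \binom k2-m(k-m)+2,
\end{equation}
and Balogh, English, Heath, and Krueger \cite{BEHK} sharpened this to
\begin{equation}\label{eq:BEHK}
T_{1/m}(k)\le \binom k2-mk+\frac{m(m+3)}2+1.
\end{equation}

In the other direction, the local lemma bound of \cite{EG} and its refinement by Bennett, Delcourt, Li, and Postle \cite{BDLP} show that every non-integer $0<\alpha<2$ satisfies
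\begin{equation}\label{eq:L}
T_\alpha(k)\ge L_\alpha(k):=\binom k2-\left\lceil\frac{k-2}{\alpha}\right\rceil+2.
\end{equation}
The bounds \eqref{eq:FPS} and \eqref{eq:BEHK} meet \eqref{eq:L} at the single exponent $1/2$.
Our main result gives exact thresholds for sets of exponents of positive Lebesgue measure.

\begin{theorem}\label{th:main}
Let $0<\eps<1/2$.

(a) The following holds for all $\alpha$ in a subset of $(1-\eps,1)$ of measure $\Omega(\eps)$.
For every sufficiently large $k$,
\[ T_\alpha(k)\in\{L_\alpha(k),\,L_\alpha(k)+1\}, \]
and $T_\alpha(k)=L_\alpha(k)$ for a set of integers $k$ of density at least $(1-\alpha)/3$.

(b) The following holds for all $\alpha\in(2-\eps,2)$ outside a set of measure $O(\eps^2)$.
For every $k\ge4$,
\[ T_\alpha(k)\in\{L_\alpha(k),\,L_\alpha(k)+1\}, \]
and $T_\alpha(k)=L_\alpha(k)$ for a set of integers $k$ of density at least $0.49$.
\end{theorem}

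The exponents are described by an explicit condition on their continued fractions, and the integers $k$ by the fractional part of $(k-2)/\alpha$.
For some rational exponents we obtain the exact threshold on entire residue classes.

\begin{theorem}\label{th:rational}
Let $k\ge4$. Each exponent below satisfies $T_\alpha(k)\in\{L_\alpha(k),L_\alpha(k)+1\}$, and $T_\alpha(k)=L_\alpha(k)$ under the stated condition.

(a) $\alpha=1-1/m$ for an integer $m\ge3$, when $k\equiv1,2\pmod{m-1}$. If $m\ge5$, also when $k\equiv 0\pmod{m-1}$.

(b) $\alpha=2-1/m$ for an integer $m\ge2$, when the remainder of $k$ modulo $2m-1$ is $0$, $2$, or odd.

(c) $\alpha=4/3$, when $k\not\equiv1\pmod4$.
\end{theorem}

In particular, $T_{3/2}(k)=\binom k2-\lceil 2(k-2)/3\rceil+2$ for every $k\ge4$.
Some cases of Theorem \ref{th:rational} follow quickly from \eqref{eq:L} and earlier results.
These include $k\equiv2$ in part (a), by the theta graph bound of Faudree and Simonovits \cite{FS}; the exponent $2/3$, by applying the value of $T_2$ inside a monochromatic neighborhood; and the exponent $3/2$ with $3\mid k$, by \cite{PS}.
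The value $L_\alpha(k)+1$ does occur: the bound $f(n,5,9)\le n^{1+o(1)}$ of Axenovich \cite{Ax} gives $T_{4/3}(5)=L_{4/3}(5)+1$.

We next consider $\ell=T_2(k)-1$, a case singled out in \cite{EG}.
For $k\ge 8$ divisible by four, Theorem 1.2 of \cite{FPS} gives the bound $\Omega(n^{2-8/k})$.
That theorem was extended to other parameters in \cite{BEHK,Janzer}, but as far as we know its exponent has not been improved.

\begin{theorem}\label{th:OneBelow}
For every even $k\ge10$,
\[ f\left(n,k,\binom k2-\frac k2+1\right)=\Omega\left(n^{2-1/\lfloor (k+2)/6\rfloor}\right). \]
For every odd $k\ge7$,
\[ f\left(n,k,\binom k2-\frac{k-1}2+1\right)=\Omega\left(n^{2-1/\lfloor (k+1)/4\rfloor}\right). \]
\end{theorem}

The first exponent exceeds $2-8/k$ throughout its range.
The local lemma gives the upper bounds $O(n^{2-4/k})$ and $O(n^{2-2/(k-1)})$, respectively.
For large even $k$ we thus close about half of the gap.

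Theorem 1.3 of \cite{FPS} states that $f\left(n,24,\binom{24}2-15\right)=\Omega(n^{9/8})$, while the local lemma gives $O(n^{11/8})$.
Since $L_{4/3}(24)=\binom{24}2-15$, Theorem \ref{th:rational}(c) improves the lower bound to
\[ f\left(n,24,\binom{24}2-15\right)=\Omega\left(n^{4/3}\right). \]

Lastly, Theorem \ref{th:main}(a) extends \eqref{eq:BEHK} to many non-integer $m$, with a loss of less than two colors.
When $m\ge4$, the resulting bound is smaller than the right side of \eqref{eq:FPS}.

\begin{proposition}\label{pr:realm}
There is a set $\mathcal M\subset(0,1)$ of positive measure with the following property.
For every real $m>1$ with fractional part in $\mathcal M$ and every sufficiently large $k$,
\[ T_{1/m}(k)<\binom k2-mk+\frac{m(m+3)}2+3. \]
\end{proposition}

These results fall short of a complete description of the thresholds.
In particular, we do not narrow the gap between \eqref{eq:BEHK} and \eqref{eq:L} for integers $m\ge3$, and we do not decide between the two values in Theorem \ref{th:main} for the remaining $k$.
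When $\alpha<1$, colorings showing that $T_\alpha(k)>L_\alpha(k)$ would have color classes that beat the deletion bound for the corresponding Tur\'an problem by a power of $n$ (see \cite{BDE} for this connection).

\parag{Our approach.}
By \eqref{eq:L}, having $o(n^\alpha)$ colors can force $r$ color repetitions on $k$ vertices only if $k-\alpha r>2$.
Each additional repetition changes $k-\alpha r$ by $\alpha$.
To find a threshold exactly, we therefore need configurations with $k-\alpha r\le2+\alpha$.
In a pigeonhole argument, fixing a vertex adds $1$ to this quantity and fixing a color adds $\alpha$, so we can afford to fix very little.

For $\alpha>1$ we fix one vertex in the quadruples counted by the color energy of \cite{PS}.
This gives a \emph{link graph} on at most $n$ vertices, in place of the energy graph of \cite{FPS} on $n^2$ vertices.
Section \ref{sec:link} uses it to prove Theorem \ref{th:OneBelow}.
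For $\alpha<1$ we use monochromatic paths and fix the colors of their chords, which is cheaper than fixing their endpoints.
In both cases we handle overlapping copies by adding them one at a time and counting the new repetitions, in the spirit of \cite{BEHK,FPS}.

Section \ref{sec:irr} proves Theorem \ref{th:main}.
To reach irrational exponents we iterate the operation of subdividing a bipartite graph and attaching a new vertex to each of its two sides.
This operation extends a reduction of Erd\H os and Simonovits \cite{ES}, and is the basis of the recent proof of the rational exponents conjecture (see \cite{AB,Rational}).
We need only an easy form of it, which we prove in full.
Section \ref{sec:rest} contains the proofs of Theorem \ref{th:rational} and Proposition \ref{pr:realm}.

\section{Preliminaries}

We collect the tools that are needed later, grouped by subject.
The numbers of vertices and edges of a graph $H$ are $v(H)$ and $e(H)$.

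\parag{Color repetitions.}
Let $\chi$ be an edge coloring of $K_n$, with vertex set $V$.
The number of \emph{repetitions} $\rho(S)$ of a set $S\subseteq V$ is $\binom{|S|}2$ minus the number of colors spanned by $S$.
Let $S\subseteq S'$, and let $F$ be a set of edges that are spanned by $S'$ and not by $S$.
Exposing the edges one at a time shows that
\begin{equation}\label{eq:rep}
\rho(S')\ge\rho(S)+|F|-\#\{\text{colors that appear on $F$ and are not spanned by $S$}\}.
\end{equation}

Given positive integers $k$ and $r$, a \emph{target set} is a set $S$ with $|S|\le k$ and $\rho(S)\ge r$.
We say that $(k,r)$ is \emph{forced} at $\alpha$ if there is $\eta>0$ such that, for large $n$, every coloring of $K_n$ with at most $\eta n^\alpha$ colors has a target set.
In that case $T_\alpha(k)\le\binom k2-r+1$.
A number $\delta$ is \emph{admissible} for $\alpha$ if every pair with $k-\alpha r\ge\delta$ is forced.

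When proving that a pair is forced, we always consider a coloring with at most
\[ Q=\eta n^\alpha \]
colors, where $\eta$ is sufficiently small and $n$ is sufficiently large in terms of $\eta$.
Implied constants in these proofs may depend on $\alpha$, $k$, and $r$, but never on $\eta$ or $n$.

\begin{theorem}[\cite{EG,BDLP}]\label{th:LLL}
Let $k\ge3$, $1\le \ell\le\binom k2$, and $r=\binom k2-\ell+1$.
Then $f(n,k,\ell)=O(n^{(k-2)/r})$.
If $r$ does not divide $k-2$, then $f(n,k,\ell)=O\left((n^{k-2}/\log n)^{1/r}\right)$.
\end{theorem}

Taking $r=\lceil (k-2)/\alpha\rceil$ gives \eqref{eq:L}.
The second bound is needed only when $(k-2)/r=\alpha$.

\begin{lemma}\label{le:threshold}
Let $0<\alpha<2$ with $\alpha\ne1$, and let $\delta\in[2,2+\alpha]$ be admissible for $\alpha$.
For $k\ge4$ put
\[ \delta_\alpha(k)=k-\alpha\left(\left\lceil\frac{k-2}\alpha\right\rceil-1\right)\in(2,2+\alpha]. \]
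Then $T_\alpha(k)\in\{L_\alpha(k),L_\alpha(k)+1\}$, and $T_\alpha(k)=L_\alpha(k)$ whenever $\delta_\alpha(k)\ge\delta$.
For irrational $\alpha$, the integers $k$ with $\delta_\alpha(k)\ge\delta$ have density $(2+\alpha-\delta)/\alpha$.
If admissibility is known only for large $k$, then the same holds for large $k$.
\end{lemma}
\begin{proof}
Let $r_0=\lceil (k-2)/\alpha\rceil-1\ge1$, so that $L_\alpha(k)=\binom k2-r_0+1$.
If $r_0=1$ then $T_\alpha(k)=L_\alpha(k)$, since $f(n,k,\binom k2)=\binom n2$.
Otherwise $(k,r_0-1)$ is forced, because $k-\alpha(r_0-1)>2+\alpha$.
The pair $(k,r_0)$ is forced when $\delta_\alpha(k)\ge\delta$.
For irrational $\alpha$, the number $(\delta_\alpha(k)-2)/\alpha$ is the fractional part of $(k-2)/\alpha$, which is equidistributed.
\end{proof}

\parag{Extremal graph theory.}
We start with three elementary lemmas.

\begin{lemma}\label{le:paths}
Let $i\ge1$ and $D\ge4i$.
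A graph with at most $n$ vertices and at least $Dn$ edges has a subgraph of minimum degree at least $D/2$ that contains at least $n(D/4)^i$ ordered paths of length $i$.
\end{lemma}
\begin{proof}
Repeatedly delete vertices of degree less than $D/2$.
At least $Dn/2$ edges remain, and each path of length less than $i$ can be continued in at least $D/4$ ways.
\end{proof}

In a graph of large minimum degree, we can \emph{pad} a small nonempty subgraph $H$ by attaching pendant edges to it.
This increases $e(H)$ and preserves $e(H)-v(H)$.

\begin{lemma}\label{le:theta}
Let $i,t\ge1$. If two vertices of a graph are joined by more than $(ti+1)^i$ paths of length $i$, then there is a nonempty subgraph $H$ with $e(H)\le ti$ and $e(H)-v(H)\ge t-2$.
\end{lemma}
\begin{proof}
We can choose $t$ of the paths so that each has a vertex outside the earlier ones.
The first has one more vertex than edges.
A later path with $p\ge1$ new vertices brings at least $p+1$ new edges, since its endpoints are old.
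\end{proof}

For $h\ge4$, the \emph{dumbbell} on $h$ vertices is the path $u_1\dots u_h$ together with the \emph{front chord} $u_1u_3$ and the \emph{back chord} $u_{h-2}u_h$.

\begin{lemma}\label{le:expand}
Every nonempty set $W$ of vertices of a dumbbell meets at least $|W|+1$ edges.
The same holds for every nonempty proper subset of the vertices of a cycle.
\end{lemma}
\begin{proof}
The dumbbell has $h+1$ edges, so we may assume that $W$ is a proper subset.
Twice the number of edges meeting $W$ equals the sum of the degrees in $W$ plus the number of edges leaving $W$.
This is at least $2|W|+1$.
\end{proof}

The next lemma is a version, due to Jiang and Seiver \cite{JS}, of a result from \cite{ES}.

\begin{lemma}\label{le:regular}
Let $0<\theta<1$ and $K\ge1$, and let $N$ be sufficiently large in terms of $\theta$.
Every graph with $N$ vertices and at least $KN^{1+\theta}$ edges has a nonempty subgraph $G$ with $e(G)\ge\frac25Kv(G)^{1+\theta}$ whose maximum degree is at most $20\cdot2^{1+1/\theta^2}$ times its minimum degree.
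\end{lemma}

\parag{Continued fractions.}
For irrational $\theta\in(0,1)$, let $\theta^*=\lceil1/\theta\rceil-1/\theta$, which is again an irrational number in $(0,1)$.
Define
\[ \Delta(\theta)=2\left(1+\theta+\theta\theta^*+\theta\theta^*\theta^{**}+\cdots\right)\in(2,\infty]. \]
Thus $\Delta(\theta)=2+\theta\Delta(\theta^*)$.
We call $\theta$ \emph{good} if it is irrational and $\Delta(\theta)\le2.01$.
A good $\theta$ is smaller than $0.005$.

\begin{lemma}\label{le:measure}
For $0<\eps<1/2$, the numbers in $(0,\eps)$ that are not good have measure $O(\eps^2)$.
In particular, the good numbers have positive measure.
\end{lemma}
\begin{proof}
We first show that for every $\lambda>0$,
\begin{equation}\label{eq:tail}
\text{the set of $x\in(0,1)$ with $\Delta(x)>\lambda$ has measure at most $24/\lambda$.}
\end{equation}
Put $\gamma=4/\lambda$, and let $\|\cdot\|$ be the distance to the nearest integer.
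Outside a set of measure at most $2\gamma\sum_q q^{-3/2}<6\gamma$, we have $\|qx\|\ge\gamma q^{-3/2}$ for all integers $q\ge1$.
Fix such an $x$.
Set $(x_0,x_1)=(1,x)$ and $(q_0,q_1)=(0,1)$, and continue by
\[ b_i=\lceil x_{i-1}/x_i\rceil\ge2,\qquad x_{i+1}=b_ix_i-x_{i-1},\qquad q_{i+1}=b_iq_i-q_{i-1}. \]
Then $x_{i+1}/x_i=(x_i/x_{i-1})^*$, so the $x_i$ are positive and decreasing, and $\Delta(x)=2\sum_{i\ge0}x_i$.
By induction, the $q_i$ are strictly increasing, $x_i\equiv q_ix\pmod1$, and $q_{i+1}x_i-q_ix_{i+1}=1$.
The last identity gives $q_{i+1}-q_i\le1/x_i$.
Hence
\[ x_i-x_{i+1}\ge\|(q_{i+1}-q_i)x\|\ge\gamma x_i^{3/2}, \]
and so $\gamma\sum_ix_i\le\sum_i(x_i-x_{i+1})x_i^{-1/2}\le\int_0^1u^{-1/2}\,du=2$.
This proves \eqref{eq:tail}.

On the interval $1/b<\theta<1/(b-1)$ we have $\theta=1/(b-\theta^*)$, whose derivative with respect to $\theta^*$ is at most $(b-1)^{-2}$.
An irrational $\theta$ in this interval is good if $\Delta(\theta^*)\le(b-1)/100$.
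By \eqref{eq:tail}, the remaining $\theta$ have measure $O(b^{-3})$.
Summing over the integers $b>1/\eps$ proves the lemma.
\end{proof}

\section{Color energy with a fixed vertex}\label{sec:link}

In this section we construct the link graph and use it to prove Theorem \ref{th:OneBelow}.

\begin{lemma}\label{le:link}
Let $1<\alpha<2$ and $k\ge r+2$.
Consider a coloring with at most $Q$ colors and no target set.

(a) There are $\Omega(n^4/Q)$ quadruples $(a,z,x,y)$ of distinct vertices with $\chi(az)=\chi(xy)$.

(b) There is a graph $G$ with $V(G)\subset V$ and $\Omega(n^3/Q)$ edges that has the following property.
If $U\subseteq V(G)$ spans at least $e$ edges of $G$, then some $S\subseteq V$ satisfies
\[ |S|\le|U|+e+1\qquad\text{and}\qquad\rho(S)\ge\rho(U)+e. \]
\end{lemma}
\begin{proof}
A monochromatic star with $r+1$ edges would give a target set, so every color class has maximum degree at most $r$.
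The class of a color $c$ therefore contains a matching $M_c$ with at least a $1/(2r)$ fraction of its edges.
We have $\sum_c|M_c|=\Omega(n^2)$ and $Q=o(n^2)$.
By convexity, there are $\Omega(n^4/Q)$ quadruples $(a,z,x,y)$ in which $az$ and $xy$ are different edges of the same $M_c$.
This proves (a).

Fix a vertex $a$ that is the first entry of $\Omega(n^3/Q)$ of these quadruples.
By considering a random partition, we can split $V\setminus\{a\}$ into sets $Z,X,Y$ so that at least $1/27$ of them have $z\in Z$, $x\in X$, and $y\in Y$.
Let $G$ be the graph on $Z\cup X$ with an edge $zx$ for each such quadruple.
Since the $M_c$ are matchings, the quadruple is determined by $zx$, and also by $xy$.
In particular, $G$ has $\Omega(n^3/Q)$ edges.

Given $e$ edges of $G$ inside $U$, form $S$ by adding $a$ and the corresponding vertices $y$ to $U$.
Let $F$ consist of the $e$ corresponding edges $xy$ and of the corresponding edges $az$, say $j$ in number.
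These $e+j$ edges are distinct, none is spanned by $U$, and they have $j$ colors.
Now apply \eqref{eq:rep}.
\end{proof}

\begin{proposition}\label{pr:super}
For every integer $m\ge2$, the number $3-1/m$ is admissible for $\alpha=2-1/m$.
\end{proposition}
\begin{proof}
Put $t=2r-k+3$.
The inequality $k-\alpha r\ge3-1/m$ is equivalent to $r+1\ge tm$, and it implies $k\ge r+2$.
If $t\le1$ then $k\ge2r+2$, and any $r+1$ edges of one color give a target set.
Let $t\ge2$, and suppose that there is no target set.

The graph $G$ of Lemma \ref{le:link} has $\Omega(n^{1+1/m})$ edges.
By Lemma \ref{le:paths}, it has a subgraph of large minimum degree with $\Omega(n^\alpha)$ paths of length $m-1$.
Assign to each path the color of the edge of $K_n$ that joins its endpoints.
Some color is assigned to $\Omega(1/\eta)$ paths.

Suppose first that these paths have at least $t$ different unordered pairs of endpoints.
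Let $H$ be the union of $t$ paths with different pairs, and put $e=r+1-t$.
Then $e(H)\le t(m-1)\le e$.
Since $H$ has at most $t$ components, $v(H)\le e(H)+t$.
Pad $H$ to $e$ edges and let $U$ be its vertex set.
We have $|U|\le e+t$, and the $t$ pairs of endpoints give $\rho(U)\ge t-1$.
Lemma \ref{le:link} yields a set with at most $2e+t+1=k$ vertices and at least $e+t-1=r$ repetitions, a contradiction.

Otherwise, one pair of vertices is joined by $\Omega(1/\eta)$ of the paths.
Lemma \ref{le:theta} and padding give a subgraph with $r$ edges and at most $r-t+2$ vertices.
Lemma \ref{le:link} then yields a set with at most $2r-t+3=k$ vertices and at least $r$ repetitions, again a contradiction.
\end{proof}

\noindent{\bf Theorem \ref{th:OneBelow}.}
\emph{Let $m=\lfloor(k+2)/6\rfloor$ for even $k\ge10$, and $m=\lfloor(k+1)/4\rfloor$ for odd $k\ge7$. Then}
\[ f\left(n,k,\binom k2-\lfloor k/2\rfloor+1\right)=\Omega\left(n^{2-1/m}\right). \]
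\begin{proof}
Let $r=\lfloor k/2\rfloor$. Then $t=2r-k+3$ equals $3$ for even $k$ and $2$ for odd $k$.
In both cases $m=\lfloor(r+1)/t\rfloor\ge2$.
Hence $r+1\ge tm$, and $(k,r)$ is forced at $2-1/m$ by Proposition \ref{pr:super}.
\end{proof}

A matching construction may be hard to find.
For $k=4m-1$, the proof of Lemma \ref{le:link} would turn a coloring that attains this bound into a graph with $\Omega(n^{1+1/m})$ edges and girth at least $2m$.
For large $m$, this is essentially the density predicted by the girth conjecture of Erd\H os.

For the exponent $4/3$ we fix two colors and no vertex.

\begin{proposition}\label{pr:43}
The number $8/3$ is admissible for $\alpha=4/3$.
\end{proposition}
\begin{proof}
The inequality $k-4r/3\ge8/3$ is equivalent to $r\le k-2-\lceil k/4\rceil$.
Suppose that there is no target set.
Among the quadruples of Lemma \ref{le:link}(a), there are $\Omega(n^4/Q^3)=\Omega(\eta^{-3})$ that agree on both $\chi(ax)$ and $\chi(ay)$.
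Let $S$ start as one of them, so that $|S|-\rho(S)\le3$.
Repeatedly choose one that is not contained in $S$, and insert its missing vertices in the order $a,x,y,z$.
Stop as soon as $|S|=k$, possibly in the middle of a quadruple.

Inserting $x$, $y$, or $z$ creates a repetition through its edge to $a$.
So each quadruple raises $|S|-\rho(S)$ by at most one.
A quadruple that already meets $S$ and is inserted in full does not raise it at all.
This is clear if $a\in S$.
If $a\notin S$ and $x$ or $y$ is in $S$, then inserting $a$ also creates a repetition.
If only $z$ is in $S$, then inserting $y$ creates two, through $ay$ and $xy$.
Thus, apart from the last quadruple, each one that raises $|S|-\rho(S)$ adds four vertices.
At the end $k-\rho(S)\le3+\lceil(k-4)/4\rceil$, so $S$ is a target set.
\end{proof}

\section{Irrational exponents}\label{sec:irr}

Both parts of Theorem \ref{th:main} rest on the following statement about uncolored graphs.
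Its inductive step is the subdivision operation of \cite{AB,Rational}.

\begin{lemma}\label{le:graph}
Let $\theta\in(0,1)$ be irrational, and let $v$ and $e\ge1$ be integers with $v-(1-\theta)e\ge\Delta(\theta)$.
Then there is $K$ such that every graph with $N$ vertices and at least $KN^{1+\theta}$ edges has a subgraph with $e$ edges and at most $v$ vertices.
\end{lemma}
\begin{proof}
We use induction on $e$, for all $\theta$ and $v$ at once.
Implied constants in this proof depend only on $\theta,v,e$.
Taking $K$ large forces $N$ to be large.
By Lemma \ref{le:regular}, we may pass to a subgraph, whose number of vertices we again call $N$, with all degrees between $D$ and $O(D)$, where $D=\Omega(KN^\theta)$.

Put $t=e-v+2$.
By padding, it suffices to find a nonempty subgraph $H$ with $e(H)\le e$ and $e(H)-v(H)\ge t-2$.
A single edge will do if $t\le1$, so let $t\ge2$.
Set $b=\lceil1/\theta\rceil$ and $v^*=e-(b-1)t$.
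The hypothesis reads $2-t+\theta e\ge2+\theta\Delta(\theta^*)$, and therefore
\begin{equation}\label{eq:induct}
v^*-(1-\theta^*)t=e-t/\theta\ge\Delta(\theta^*).
\end{equation}
In particular, $t\le(b-1)t<e$.
By Lemma \ref{le:theta}, we may assume that any two vertices are joined by $O(1)$ paths of length at most $b-1$.

Some two vertices $u,w$ are joined by $\Omega(D^{b+1}/N)$ paths $u\,x_1\dots x_b\,w$.
By a random choice, we can label the vertices with $1,\dots,b$ so that in a constant fraction of these paths each $x_i$ has label $i$.
Keep only those paths.
Say that two of them conflict if they share some $x_i$ with $2\le i\le b-1$, or if they share both $x_1$ and $x_b$.
In either case, the shared vertices cut the paths into pieces of length at most $b-1$.
So each path conflicts with $O(1)$ others, and we can keep a constant fraction of the paths with no conflicts.

The pairs $x_1x_b$ of the remaining paths form a simple bipartite graph.
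It has $O(D)$ vertices, and its number of edges is
\[ \Omega\left(D^{b+1}/N\right)=\Omega\left(K^{1/\theta}D^{1+\theta^*}\right). \]
When $K$ is large, \eqref{eq:induct} and the induction hypothesis give $t$ of its edges that cover $v'\le v^*$ vertices.
The union $H$ of the $t$ corresponding paths has $2+v'+(b-2)t$ vertices and $v'+(b-1)t\le e$ edges, as required.
\end{proof}

\noindent{\bf Theorem \ref{th:main}(b).}
\emph{For all $\alpha\in(2-\eps,2)$ outside a set of measure $O(\eps^2)$, we have $T_\alpha(k)\in\{L_\alpha(k),L_\alpha(k)+1\}$ for every $k\ge4$, and $T_\alpha(k)=L_\alpha(k)$ on a set of density at least $0.49$.}
\begin{proof}
Let $\alpha=2-\theta$ with $\theta$ irrational.
We claim that $1+\Delta(\theta)$ is admissible for $\alpha$.
Let $k-\alpha r\ge1+\Delta(\theta)$, and suppose that there is no target set.
The graph of Lemma \ref{le:link} has $\Omega(n^{1+\theta}/\eta)$ edges.
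Lemma \ref{le:graph} applies to it with $e=r$ and $v=k-1-r$, and Lemma \ref{le:link}(b) turns the resulting subgraph into a target set.
This proves the claim.

If $\theta$ is good, then $\delta=3.01$ is admissible and $2+\alpha>3.995$.
Hence $(2+\alpha-\delta)/\alpha>0.49$, and the theorem follows from Lemmas \ref{le:threshold} and \ref{le:measure}.
\end{proof}

The claim also covers exponents farther from $2$.
For example, $\theta=2-\sqrt3$ satisfies $\theta^*=\theta$ and $1+\Delta(\theta)=2+\sqrt3$.
Hence $T_{\sqrt3}(k)\le L_{\sqrt3}(k)+1$ for every $k\ge4$.

The case $\alpha=1-\theta$ is more delicate.
Applying Lemma \ref{le:graph} to the largest color class shows that $\alpha+\Delta(\theta)$ is admissible, but this always exceeds $2+\alpha=3-\theta$.
We therefore replace the first step of the induction by a construction that uses several colors.

\begin{proposition}\label{pr:sub}
Let $h\ge12$ be an integer and let $\zeta\in(0,1)$ be irrational with $\Delta(\zeta)<\infty$.
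Put
\[ \xi=\frac1{5-\zeta},\qquad\theta=\frac1{h+1-\xi},\qquad\alpha=1-\theta,\qquad\delta=3-2\theta+\theta\xi\left(1+\Delta(\zeta)\right). \]
If $k$ is sufficiently large and $k-\alpha r\ge\delta$, then $(k,r)$ is forced at $\alpha$.
\end{proposition}
\begin{proof}
We may assume that $r$ is the largest integer with $k-\alpha r\ge\delta$.
Suppose that there is no target set.
We will use the relations
\[ \xi<1/4,\qquad(h+1)\theta=1+\xi\theta,\qquad\alpha/\theta=h-\xi. \]

\parag{Bounding overlaps.}
A \emph{pattern} is a graph $J$ on at most $7h$ vertices whose edges are divided into classes, some of which are declared \emph{fixed}.
A \emph{copy} of $J$ is an injection $V(J)\to V$ that makes each class monochromatic.
Different classes may receive the same color.
For $Y\subsetneq V(J)$, put $p(Y)=|V(J)\setminus Y|$ and
\[ g(Y)=\#\{\text{edges not inside }Y\}-p(Y)-\#\{\text{unfixed classes with no edge inside }Y\}. \]
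Consider a family of copies that agree on a set $Y_0\subseteq V(J)$ and on the colors of the fixed classes.
We claim that the family has at most $k^{7h}=O(1)$ members, provided that
\begin{equation}\label{eq:profit}
p(Y)<(h-\xi)\,g(Y)\qquad\text{whenever }Y_0\subseteq Y\subsetneq V(J).
\end{equation}

Indeed, suppose that the family is larger.
Let $S$ start as the image of one copy.
While $|S|\le k-7h$, choose a copy whose image is not contained in $S$, and add that image to $S$.
Let $Y\supseteq Y_0$ be the set of vertices of $J$ whose images were already in $S$.
By \eqref{eq:rep}, this step adds $p(Y)$ vertices and at least $p(Y)+g(Y)$ repetitions.
It thus lowers $|S|-\alpha\rho(S)$ by at least $\theta\left((h-\xi)g(Y)-p(Y)\right)$.
By \eqref{eq:profit}, this is bounded below by a positive constant that does not depend on $k$.
There are at least $k/(7h)-2$ steps.
Since $k$ is large, we end with $k-7h<|S|\le k$ and $|S|-\alpha\rho(S)\le-7h$.
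Then $\alpha\rho(S)>k>\alpha r$, so $S$ is a target set.
This contradiction proves the claim.

\parag{Three patterns.}
Write $h=s_1+s_2+s_3+s_4$ with integers $3\le s_i\le h/2$.
The first pattern $J_1$ is the dumbbell on $h$ vertices.
Its three classes are the path, the front chord, and the back chord, and all are fixed.

The pattern $J_2$ consists of four disjoint dumbbells $\Pi_1,\dots,\Pi_4$ on $h$ vertices each.
All path edges form one fixed class, the four front chords form another, and the four back chords form an unfixed class.
The first $s_i$ vertices of $\Pi_i$ are its \emph{stem}, and the other $h-s_i$ are its \emph{leg}.

The pattern $J_3$ is obtained by taking $J_2$ twice, with dumbbells $\Pi_i$ and $\Pi_i'$, and identifying the stem of $\Pi_i$ with that of $\Pi_i'$ for each $i$.
It has $7h$ vertices and four components.
The path edges, the front chords, and the back chords of the $\Pi_i$ form three fixed classes.
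The back chords of the $\Pi_i'$ form an unfixed class.
Let $w$ be the first vertex of the leg of $\Pi_1'$.
The \emph{tail} of $J_3$ consists of the $3h-1$ vertices other than $w$ in the legs of $\Pi_1',\dots,\Pi_4'$.

We verify \eqref{eq:profit} in four situations.
\begin{itemize}
\item[(i)] $J=J_1$, and $Y_0$ is a single vertex.
\item[(ii)] $J=J_2$, and $Y_0$ consists of the four stems and one more vertex.
\item[(iii)] $J=J_3$, and $Y_0$ consists of $\Pi_1$, $w$, and one vertex of the tail.
\item[(iv)] $J=J_3$, and $Y_0$ consists of $\Pi_1$, $w$, $\Pi_2$, and $\Pi_3$.
\end{itemize}
Write $p=p(Y)$ and $g=g(Y)$.
In (i) we have $p\le h-1$, and $g\ge1$ by Lemma \ref{le:expand}.
In (ii), each dumbbell not contained in $Y$ contributes at least $1$ to $g$ and at most $h-3$ to $p$.
If $Y$ contains a back chord, this gives $p\le(h-3)g$.
If not, all four dumbbells contribute, so $g\ge3$ and $p\le3h-1<3(h-\xi)$.

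For (iii) and (iv), put $\sigma=hg-p$, so that \eqref{eq:profit} reads $\sigma>\xi g$.
Since $p<6h$, we have $g<6+\sigma/h$.
Hence \eqref{eq:profit} holds whenever $\sigma\ge2$.
The $i$-th component of $J_3$ has $2h-s_i$ vertices and $2h-s_i+2$ edges, and its only cycles are three disjoint triangles.
Let $Y_i$ be its intersection with $Y$, and let $\nu_i$ be the number of edges inside $Y_i$ minus $|Y_i|$.
Equivalently, $\nu_i$ is the number of triangles minus the number of components of the graph induced on $Y_i$.
Set
\[ \sigma_i=h(2-\nu_i)-(2h-s_i-|Y_i|)=s_i+|Y_i|-h\nu_i. \]
Then $\sigma=\sum_i\sigma_i$ if $Y$ contains a chord of the unfixed class, and $\sigma=\sum_i\sigma_i-h=\sum_i(\sigma_i-s_i)$ otherwise.

If $Y_i$ is the whole component then $\sigma_i=0$.
Otherwise $\nu_i\le1$.
When $\nu_i=1$, two triangles are connected inside $Y_i$.
Then $Y_i$ contains $\Pi_i$, or $\Pi_i'$, or both legs and the last vertex of the stem.
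The third option involves $2(h-s_i)+1>h$ vertices.
It follows that every proper subset $Y_i$ has $\sigma_i\ge s_i$, with equality only if $Y_i$ is $\emptyset$, $\Pi_i$, or $\Pi_i'$.

If $Y$ contains a chord of the unfixed class, we get $\sigma\ge3$ and are done.
Suppose that it does not, so that no $Y_i$ contains $\Pi_i'$.
We have $\sigma_1-s_1\ge|Y_1|-h\ge1$.
Thus $\sigma\ge1$, and equality requires $Y_1=\Pi_1\cup\{w\}$ and $Y_i\in\{\emptyset,\Pi_i\}$ for $i\ge2$.
Equality is impossible in (iii).
In (iv) we have $p\le4h-1$, so $\sigma=1$ implies $g\le4$ and $\xi g<1$.
This completes the verification.

\parag{Counting dumbbells.}
Put $D=n/Q=n^\theta/\eta$.
The largest color class has at least $nD/4$ edges.
Let $G$ be a subgraph of it that maximizes $e(G)^2/v(G)$, and put $N=v(G)$ and $d=\lceil e(G)/(2N)\rceil$.
Since $N\le n$,
\[ Nd^2\ge nD^2/64\qquad\text{and}\qquad d\ge D/8. \]
By maximality, deleting a vertex leaves at most $e(G)\sqrt{1-1/N}\le e(G)-e(G)/(2N)$ edges.
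So $G$ has minimum degree at least $d$.
For each vertex, designate exactly $d$ of its neighbors as out-neighbors.
From now on, a dumbbell means a directed path on $h$ distinct vertices, together with its two chords in $K_n$.
Let $P=Nd^{h-1}$. The number of dumbbells is at most $P$ and is $\Omega(P)$.

Divide the directed paths $u_1u_2u_3$ into at most $2Q$ groups of size $O(Nd^2/Q)$, so that $\chi(u_1u_3)$ is constant on each group.
The \emph{type} of a dumbbell consists of the group of its first three vertices and the color of its back chord.
There are at most $2Q^2$ types.
By (i), each dumbbell shares a vertex with $O(1)$ others of its type.

Let $B=\lfloor\kappa P/Q^2\rfloor$, where $\kappa>0$ is a small constant independent of $\eta$.
We have
\[ \frac P{Q^2}=\Omega\left(\left(\frac dD\right)^{h-3}\frac{D^{h+1}}n\right)\qquad\text{and}\qquad\frac{D^{h+1}}n=\eta^{-1/\theta}D^\xi. \]
Since $d\ge D/8$, it follows that $B=\Omega(d^\xi/\eta)$.
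In particular, $B$ tends to infinity with $n$, and
\begin{equation}\label{eq:d}
d=O\left(\eta B^{5-\zeta}\right).
\end{equation}
A \emph{block} is a set of $B$ pairwise vertex-disjoint dumbbells of one type.
Select blocks greedily for as long as possible, using each dumbbell at most once.
Only $O(B)$ dumbbells of each type remain.
So for small $\kappa$, the selected blocks contain $\Omega(P)$ dumbbells.

\parag{An auxiliary graph.}
A \emph{bundle} is an ordered quadruple of distinct dumbbells from one selected block.
There are $\Theta(PB^3)$ bundles, and each is a copy of $J_2$.
The four stems of a bundle start in the same group.
Since $Qd\ge n/8\ge N/8$, the number of possible quadruples of stems is
\[ O\left(Q\prod_{i=1}^4\frac{Nd^2}Q\,d^{s_i-3}\right)=O\left(P\left(\frac N{Qd}\right)^3\right)=O(P). \]
By the Cauchy--Schwarz inequality, $\Omega(PB^6)$ ordered pairs of bundles have the same stems.
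By (ii), only $O(PB^3)$ of these pairs share a further vertex.
The other $\Omega(PB^6)$ pairs are copies of $J_3$.

There are at most $Pd$ possibilities for $\Pi_1$ and $w$.
By \eqref{eq:d}, we can fix them so as to retain a family $\mathcal F$ of copies with
\[ |\mathcal F|=\Omega\left(B^6/d\right)=\Omega\left(B^{1+\zeta}/\eta\right). \]
In each member of $\mathcal F$, the dumbbells $\Pi_2,\Pi_3,\Pi_4$ belong to the block $\mathcal B$ of $\Pi_1$.
By (iii), each vertex lies in the tails of $O(1)$ members.
We discard the $O(B)$ members whose tails meet a dumbbell of $\mathcal B$.
By (iv), each pair $\{\Pi_2,\Pi_3\}$ occurs in $O(1)$ members.
We can therefore keep a constant fraction of $\mathcal F$ in which the tails are pairwise disjoint and the pairs $\{\Pi_2,\Pi_3\}$ are distinct.
These pairs are the edges of a graph $\Gamma$ with vertex set $\mathcal B$ and with $\Omega(B^{1+\zeta}/\eta)$ edges.

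\parag{Assembling a target set.}
Define the integers
\[ e=h(r-k+3)+1-k\qquad\text{and}\qquad v=r-k+2-4e. \]
They are chosen so that
\begin{equation}\label{eq:kr}
\begin{aligned}
k&=(h+1)+(v+e)h+e(3h-1),\\
r&=(h-1)+(v+e)(h+1)+e(3h+2).
\end{aligned}
\end{equation}
By the maximality of $r$, the difference $r-k/\alpha$ is bounded independently of $k$.
So is $e-k\xi/(h-\xi)$, and hence $e\ge1$.
From \eqref{eq:kr} and $(h+1)\theta=1+\xi\theta$ we obtain
\begin{align*}
k-\alpha r&=(3-2\theta+\xi\theta)+(v+e)\xi\theta+e(3\xi-1)\theta\\
&=3-2\theta+\theta\xi\left(1+v-(1-\zeta)e\right).
\end{align*}
The assumption $k-\alpha r\ge\delta$ thus says that $v-(1-\zeta)e\ge\Delta(\zeta)$.
Since $\eta$ is small, Lemma \ref{le:graph} gives $e$ edges of $\Gamma$ on at most $v$ vertices.

The $e$ corresponding members of $\mathcal F$ use at most $v+e$ dumbbells in the roles $\Pi_2,\Pi_3,\Pi_4$.
Extend these to exactly $v+e$ dumbbells of $\mathcal B\setminus\{\Pi_1\}$ that avoid $w$.
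Let $S$ be the disjoint union of $\Pi_1\cup\{w\}$, these dumbbells, and the $e$ tails.
By \eqref{eq:kr}, $|S|=k$.
We count the repetitions of $S$ using \eqref{eq:rep}.
The set $\Pi_1\cup\{w\}$ spans $h+2$ edges of the pattern in at most three colors, which gives at least $h-1$ repetitions.
Each further dumbbell adds $h+1$ edges in the same colors.
Each tail adds $3h-1$ path edges and four chords, with at most one new color.
By \eqref{eq:kr}, $\rho(S)\ge r$.
So $S$ is a target set, a contradiction.
\end{proof}

\noindent{\bf Theorem \ref{th:main}(a).}
\emph{For all $\alpha$ in a subset of $(1-\eps,1)$ of measure $\Omega(\eps)$, we have $T_\alpha(k)\in\{L_\alpha(k),L_\alpha(k)+1\}$ for every large $k$, and $T_\alpha(k)=L_\alpha(k)$ on a set of density at least $(1-\alpha)/3$.}
\begin{proof}
Apply Proposition \ref{pr:sub} with a good $\zeta$.
Then $\xi(1+\Delta(\zeta))\le3.01/4.995<2/3$, so $\delta\le2+\alpha-\theta/3$.
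As $\alpha$ is irrational, Lemma \ref{le:threshold} gives both conclusions.

For fixed $h$, the map $\zeta\mapsto\theta$ has derivative $\theta^2\xi^2=\Omega(h^{-2})$ and takes values in $(1/(h+1),1/h)$.
By Lemma \ref{le:measure}, the image of the good numbers has measure $\Omega(h^{-2})$.
Summing over $h\ge\max\{12,1/\eps\}$ gives measure $\Omega(\eps)$.
\end{proof}

\section{Proofs of the remaining bounds}\label{sec:rest}

Theorem \ref{th:rational} requires one more family of admissible numbers.

\begin{proposition}\label{pr:subrat}
Let $\alpha=1-1/m$ for an integer $m\ge3$.
Then $3-2/m$ is admissible for $\alpha$.
If $m\ge5$, then so is $3-3/m$.
\end{proposition}
\begin{proof}
Let $j\in\{2,3\}$, with $m\ge5$ if $j=3$, and put $t=r-k+3$.
The inequality $k-\alpha r\ge3-j/m$ is equivalent to $k\ge3-j+t(m-1)$.
Apply Lemma \ref{le:paths} to the largest color class, and let $G$ be the resulting subgraph.
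It suffices to find a set $S$ that spans an edge of $G$ and satisfies $|S|\le k$ and $\rho(S)-|S|\ge t-3$.
Indeed, we can then attach pendant edges of $G$ until there are $k$ vertices, gaining a repetition each time.
A single edge will do if $t\le1$, so let $t\ge2$.

If $j=2$, consider the $\Omega(n^{1+\alpha})$ paths of length $m-1$ in $G$, each closed into a cycle by an edge of $K_n$.
Some $\Omega(1/\eta)$ of them agree on the first vertex and on the color of the closing edge.
If $j=3$, consider the $\Omega(n^{2\alpha})$ paths of length $m-2$ in $G$, each completed to a dumbbell in $K_n$.
Some $\Omega(1/\eta^2)$ of them agree on the colors of both chords.

In either case, choose $t$ of these graphs so that each has a vertex outside the earlier ones, and let $S$ be the union of their vertex sets.
The first graph has $m+2-j$ vertices and $m$ edges in at most $j$ colors, so at that stage $\rho(S)-|S|\ge-2$.
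Each later graph adds at most $m-1$ vertices, and its edges have only old colors.
By Lemma \ref{le:expand} and \eqref{eq:rep}, it raises $\rho(S)-|S|$ by at least one.
In the end $|S|\le3-j+t(m-1)\le k$ and $\rho(S)-|S|\ge t-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rational}]
The admissible numbers in Propositions \ref{pr:super}, \ref{pr:43}, and \ref{pr:subrat} lie in $[2,2+\alpha]$.
By Lemma \ref{le:threshold}, it remains to see when $\delta_\alpha(k)$ is at least as large.

(a) The integer $m\delta_\alpha(k)$ is the unique one in $[2m+1,3m-1]$ that is congruent to $k$ modulo $m-1$.
It equals $3m-1$ when $k\equiv2$ and $3m-2$ when $k\equiv1$.
For $m\ge5$, it equals $3m-3$ when $k\equiv0$.

(b) The integer $m\delta_\alpha(k)$ lies in $[2m+1,4m-1]$, and twice this integer is congruent to $k$ modulo $2m-1$.
If it is smaller than $3m-1$, then the remainder of $k$ is an even number between $4$ and $2m-2$.

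(c) The integer $3\delta_\alpha(k)$ lies in $[7,10]$ and is congruent to $3k$ modulo $4$.
It is smaller than $8$ only when $k\equiv1\pmod4$.
\end{proof}

We finish by passing to monochromatic neighborhoods, as in \cite{BEHK,EG}.
\vspace{2mm}

\noindent{\bf Proposition \ref{pr:realm}.}
\emph{There is a set $\mathcal M\subset(0,1)$ of positive measure such that, for every real $m>1$ with fractional part in $\mathcal M$ and every sufficiently large $k$,}
\[ T_{1/m}(k)<\binom k2-mk+\frac{m(m+3)}2+3. \]
\begin{proof}
Let $\mu>1$, and consider a coloring of $K_n$ with at most $\eta n^{1/(\mu+1)}$ colors.
Any vertex is joined in a single color to some $N\ge n^{\mu/(\mu+1)}$ vertices, and these span at most $\eta N^{1/\mu}$ colors.
For small $\eta$, some $k$ of them span fewer than $T_{1/\mu}(k)$ colors.
Adding the original vertex adds at most one color, so
\begin{equation}\label{eq:lift}
T_{1/(\mu+1)}(k+1)\le T_{1/\mu}(k)+1.
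\end{equation}

Let $\mathcal M$ consist of the numbers $1/\alpha-1$, where $\alpha$ ranges over the set in Theorem \ref{th:main}(a) with $\eps=1/3$.
Write $m=j+\mu$, where $j\ge0$ is an integer and $\mu-1\in\mathcal M$.
Applying \eqref{eq:lift} $j$ times and then Theorem \ref{th:main}(a) gives
\[ T_{1/m}(k)\le j+\binom{k-j}2-\mu(k-j-2)+3=\binom k2-mk+\frac{m(m+3)}2+3-\frac{\mu(\mu-1)}2. \]
Since $\mu>1$, the proposition follows.
\end{proof}

\end{document}
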